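# Sharp bounds on the gravitational entropy of wormholes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much Weyl gravitational entropy, in the prescription of Rudjord, Grøn and Hervik, a wormhole can carry. Every static spherical throat, and a large class of non-spherical ones, has at most $\sqrt{5/6}$ of the Bekenstein–Hawking entropy of its area. The factor is $1/\sqrt2$ for attractive throats of non-negative Gauss curvature. An evolving spherical throat with no energy flux can stay a fixed margin above the first bound only for a finite proper time. We compute the optimal time, which for maximal entropy is the lifetime of the Einstein–Rosen bridge. For stationary asymptotically flat wormholes of any shape, the curvature-weighted mean square of the entropy ratio is at most $1/2$. All these constants are attained. The galactic halo wormhole almost saturates the attractive bound, and its entropy exceeds that of the Morris–Thorne exotic matter wormhole by a factor close to $3\sqrt3/5$.

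**Keywords:** wormholes; gravitational entropy; Weyl curvature; galactic halos

## I. Introduction

Wormholes are now studied in many astrophysical settings, among them galactic halos [1] and models that imitate black holes [2]. This raises the question of which physical quantities can tell a wormhole from a black hole. Gravitational entropy is a natural candidate.

The bridge described by Einstein and Rosen in 1935 [3] was shown by Fuller and Wheeler to pinch off in a finite time [4]. Morris and Thorne found the conditions under which a spherical throat stays open [5], and Hochberg and Visser extended them to throats of any shape [6]. Following Penrose's idea that Weyl curvature measures the entropy of the gravitational field [7], Rudjord, Grøn and Hervik [8] defined an entropy through the ratio $P^2$ of the Weyl and Kretschmann invariants. They proved $0\le P\le1$ for static spherical metrics, with $P=1$ for Schwarzschild. The same inequality holds for all static metrics [9, 10].

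For wormholes, this entropy has been evaluated one metric at a time [11–13]. In particular, Lima, Nogales and Pereira [13] compared a wormhole supported by exotic matter with one in a galactic halo. They concluded that the two are entropically indistinguishable from each other and, through the area law, from black holes. To our knowledge, no general bound better than $P\le1$ is known.

Here we find the optimal bounds. Let $S_{BH}$ be the Bekenstein–Hawking entropy of the throat area. We obtain three results.

1. Static spherical throats, and the non-spherical throats specified in Section III A, satisfy $S\le\sqrt{5/6}\,S_{BH}$. Attractive ones of non-negative Gauss curvature satisfy $S\le S_{BH}/\sqrt2$.
2. An evolving spherical throat with no energy flux can keep $S\ge pS_{BH}$, with $p>\sqrt{5/6}$, only for the proper time given in Eq. (17).
3. No stationary asymptotically flat wormhole has $P>1/\sqrt2$ everywhere. Exactly one static spherical wormhole of given throat radius has $P\ge1/\sqrt2$ everywhere.

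The first part of result 3 uses a known integral identity for the Gauss–Bonnet invariant [14–16]. Only its consequence for the entropy is claimed here. No field equations or energy conditions enter the bounds.

Section II fixes the definitions. Section III derives the three results and applies them to the wormholes of [13]. Section IV contains our conclusions, and two appendices give the curvature formulas and a limiting example.

## II. Gravitational entropy

We set $G=c=1$, use signature $(-+++)$ and take all metrics smooth. With
$$W=C^{abcd}C_{abcd},\qquad K=R^{abcd}R_{abcd},\qquad P=\sqrt{W/K},$$
the entropy of a closed surface $\Sigma$ with unit normal $n$, and the entropy density, are [8]
$$S=k_s\int_\Sigma P\,dA,\qquad s=k_s|\nabla\cdot\boldsymbol\Psi|,\qquad \boldsymbol\Psi=Pn. \tag{1}$$
Here $k_s=k_B/4\hbar$, so that $S_{BH}=k_sA$. We put $P=0$ where the curvature vanishes.

For a static metric $ds^2=-N^2dt^2+h$ with $N>0$, let $D$ be the connection of $h$ and define
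$$X=-\frac{D^2N}{N},\qquad Y=\frac12R_h\,h-\mathrm{Ric}_h. \tag{2}$$
For a unit vector $e$, $X(e,e)$ is the tidal acceleration per unit length along $e$. The number $Y(e,e)$ is the sectional curvature of the spatial plane orthogonal to $e$. Appendix A shows that
$$K=4\left(|X|^2+|Y|^2\right),\qquad W=2\left|(X+Y)^\circ\right|^2, \tag{3}$$
where $\circ$ denotes the trace-free part.

In spherical symmetry $X=\mathrm{diag}(x_1,x_2,x_2)$ and $Y=\mathrm{diag}(y_1,y_2,y_2)$, the first entry being radial. Hence
$$P^2=\frac{L^2}{3\,(x_1^2+2x_2^2+y_1^2+2y_2^2)},\qquad L=x_1-x_2+y_1-y_2. \tag{4}$$

## III. Throat conditions and entropy bounds for wormholes

We first treat a static throat, then let it evolve, and then consider the whole spacetime. The last subsection returns to the two wormholes of [13].

### A. Entropy of a static throat

Let $\Sigma$ be a closed surface in a static slice, with induced metric $\gamma$, Gauss curvature $\kappa_\Sigma$, second fundamental form $B$ and mean curvature $H$. Normal derivatives are taken in Gaussian coordinates. We impose the following conditions.

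1. $\Sigma$ is a throat [6]: $H=0$ and $\partial_nH=-\mathrm{Ric}_h(n,n)-|B|^2\ge0$.
2. $N$ is constant on $\Sigma$.
3. At each point of $\Sigma$, either $B=0$ or $\partial_nN=0$.

Every static spherical throat satisfies these conditions, whether or not its two sides are alike. So does every equipotential throat with mirror symmetry, and every throat on which test particles can remain at rest. The genus is arbitrary.

For $e,e'$ tangent to $\Sigma$, conditions 2 and 3 give
$$D^2N(e,e')=B(e,e')\,\partial_nN=0,\qquad D^2N(n,e)=e(\partial_nN). \tag{5}$$
On the open set $U\subset\Sigma$ where $B\ne0$ we have $\partial_nN=0$. Therefore $X(n,e)=0$ on $U$ and, by continuity, on its closure. Outside this closure $B$ vanishes on an open set, and the Codazzi equation gives $Y(n,e)=0$. At every point, then, at least one of $X$ and $Y$ has no mixed components.

We can thus write
$$X=x_1\,n\otimes n+X',\qquad Y=y_1\,n\otimes n+y_2\,\gamma+Y',$$
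where $X'$ and $Y'$ are orthogonal to $n\otimes n$, to $\gamma$, and to each other. By (2) and the Gauss equation,
$$x_1=-\frac{\partial_n^2N}{N},\qquad y_1=\kappa_\Sigma+\frac12|B|^2,\qquad y_2=\frac12\mathrm{Ric}_h(n,n)\le0. \tag{6}$$
With $m=|X'|^2+|Y'|^2$, Eq. (3) becomes
$$P^2=\frac{2(x_1+y_1-y_2)^2+3m}{6\,(x_1^2+y_1^2+2y_2^2+m)}. \tag{7}$$

The Cauchy–Schwarz inequality gives
$$(x_1+y_1-y_2)^2\le\left(1+1+\tfrac12\right)(x_1^2+y_1^2+2y_2^2).$$
So $P^2\le5/6$ at every point of $\Sigma$, with equality exactly when $m=0$ and $x_1=y_1=-2y_2\ne0$. Integrating, we find that *every throat obeying conditions 1–3 satisfies*
$$S\le\sqrt{\frac56}\;S_{BH}\approx0.913\,S_{BH}. \tag{8}$$
The gap has a simple origin. The value $P=1$ requires tidal forces along the surface, as on a Schwarzschild horizon, and Eq. (5) shows that the throat has none.

Call the throat *attractive* if $\partial_n^2N\ge0$, so that the normal tidal force is restoring or zero. Suppose also that $\kappa_\Sigma\ge0$. Then (6) gives $x_1\le0\le y_1-y_2$, and so
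$$(x_1+y_1-y_2)^2\le x_1^2+(y_1-y_2)^2\le x_1^2+\tfrac32(y_1^2+2y_2^2).$$
Inserting this in (7) gives $P^2\le1/2$. At a non-flat point, equality holds exactly when $x_1=0$ and $R_h=2(y_1+2y_2)=0$. Hence *an attractive throat obeying conditions 1–3, with $\kappa_\Sigma\ge0$, satisfies*
$$S\le\frac{S_{BH}}{\sqrt2}. \tag{9}$$

To see that both bounds are optimal, take the Morris–Thorne metric
$$ds^2=-e^{2\Phi(r)}dt^2+\frac{dr^2}{1-b(r)/r}+r^2d\Omega^2,\qquad b(r_0)=r_0,\quad b'(r_0)<1. \tag{10}$$
Put $\beta=b'(r_0)$ and $\phi=r_0\Phi'(r_0)$. The throat is attractive when $\phi\ge0$. Equations (4) and (A3) give
$$\left(\frac{S}{S_{BH}}\right)^2=\frac{[\,2+(1-\beta)(1-\phi)\,]^2}{3\,[\,4+(1-\beta)^2(2+\phi^2)\,]}. \tag{11}$$

The choice $b=r_0$, $\Phi=-\phi\,r_0/r$ defines a smooth wormhole with two asymptotically flat ends. For it, (11) equals $(3-\phi)^2/[3(6+\phi^2)]$, which is $5/6$ at $\phi=-2$, $1/2$ at $\phi=0$ and $0$ at $\phi=3$. Every entropy between zero and the bound (8) therefore occurs, and attractive throats realize every value up to (9).

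Condition 2 cannot be removed. Appendix B shows that without it the supremum of $S/S_{BH}$ is $1$, although no strictly flaring static throat reaches it.

### B. Entropy and lifetime of an evolving throat

The Einstein–Rosen bridge has $P=1$ and collapses. We now show that collapse is forced on any spherical throat, free of energy flux, that stays a fixed margin above (8).

Write a general spherical metric as $g_2+r^2d\Omega^2$, with $g_2$ two-dimensional and Lorentzian. The throat follows a timelike curve of $g_2$ with proper time $\tau$, unit tangent $u$ and unit normal $n$. A dot denotes $d/d\tau$. We assume that along this curve:

1. the area is stationary in the rest frame, $n(r)=0$;
2. there is no radial energy flux, $R_{ab}u^an^b=-2\nabla^2r(u,n)/r=0$.

Write $\nabla_uu=\alpha n$. Differentiating the first condition gives $\nabla^2r(u,n)=-\alpha\dot r$. The second condition is therefore automatic for a throat of constant area, and for a freely falling one, which includes every mirror-symmetric throat.

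Under these conditions (4) still holds, by Appendix A, with
$$y_1=\frac{1+\dot r^2}{r^2},\qquad x_2=\frac{\ddot r}{r}=-z\,y_1,\qquad z\equiv-\frac{r\ddot r}{1+\dot r^2}.$$
Apply the Cauchy–Schwarz inequality to $L=x_1-y_2+(1+z)y_1$. The denominator in (4) is $3[x_1^2+2y_2^2+(1+2z^2)y_1^2]$, so
$$P^2\le F(z)\equiv\frac12+\frac{(1+z)^2}{3(1+2z^2)}=\frac56+\frac{z(2-z)}{3(1+2z^2)}. \tag{12}$$
For $z\neq-1$, equality holds when
$$x_1=-2y_2=\frac{1+2z^2}{1+z}\,y_1. \tag{13}$$

We have $F\le5/6$ for $z\le0$, and $F$ increases from $5/6$ to $1$ on $[0,1/2]$. For $5/6<p^2\le1$, the solution of $F(z)=p^2$ in this interval is
$$z_p=\frac{6p^2-5}{2+6\sqrt{(1-p^2)(2p^2-1)}}. \tag{14}$$
If $S\ge pS_{BH}$ during an interval $I$ of proper time, then $z\ge z_p$ on $I$, that is,
$$r\ddot r\le-z_p\,(1+\dot r^2). \tag{15}$$

We integrate (15) as one does for a recollapsing closed Friedmann universe [17]. Since $r$ is strictly concave, $I$ consists of at most one expanding and one contracting phase. In each phase the quantity $J=r^{2z_p}(1+\dot r^2)$, regarded as a function of $r$, obeys
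$$\frac{dJ}{dr}=2r^{2z_p-1}\left[r\ddot r+z_p(1+\dot r^2)\right]\le0.$$
Let $r_*$ be the supremum of $r$ in that phase. For any larger radius $\tilde r$ of the phase, $J(r)\ge J(\tilde r)\ge\tilde r^{2z_p}$. It follows that $r_*$ is finite and that $\dot r^2\ge(r_*/r)^{2z_p}-1$. The phase therefore lasts at most
$$\int_0^{r_*}\frac{dr}{\sqrt{(r_*/r)^{2z_p}-1}}=\sqrt\pi\,\frac{\Gamma\!\left(\frac12+\frac1{2z_p}\right)}{\Gamma\!\left(\frac1{2z_p}\right)}\,r_*. \tag{16}$$

Adding the two phases, *a throat can keep $S\ge pS_{BH}$, with $p>\sqrt{5/6}$, only for a proper time*
$$\Delta\tau\le2\sqrt\pi\,\frac{\Gamma\!\left(\frac12+\frac1{2z_p}\right)}{\Gamma\!\left(\frac1{2z_p}\right)}\;r_{\max}, \tag{17}$$
*where $r_{\max}<\infty$ is the supremum of its radius during that time.* In particular, a throat that lasts forever has $\liminf_{\tau\to\infty}S/S_{BH}\le\sqrt{5/6}$.

The bound is attained for every $p$. Let $a(\tau)$ be the maximal positive solution of $a\ddot a=-z_p(1+\dot a^2)$ with $a(0)=r_{\max}$ and $\dot a(0)=0$. For it $J$ is constant, so its interval of existence has exactly the length (17). Near $\ell=0$ take
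$$ds^2=-e^{-\omega\ell^2}d\tau^2+d\ell^2+a^2\left(1+\tfrac12\omega\ell^2\right)d\Omega^2,\qquad \omega=\frac{1+2z_p^2}{1+z_p}\,\frac{1+\dot a^2}{a^2}.$$
The sphere $\ell=0$ is a mirror-symmetric throat with $x_1=-2y_2=\omega>0$. Thus (13) holds and $P=p$ throughout its life.

At $p=1$ we have $z_p=1/2$, and (17) reads $\Delta\tau\le\pi r_{\max}$. This is the lifetime $2\pi M$ of the Einstein–Rosen bridge [4]. As $p^2\to5/6$, the right side of (17) diverges like $r_{\max}\sqrt{8\pi/(6p^2-5)}$. The inequality thus interpolates between the vacuum bridge and the extremal static throat.

### C. Entropy ratio over the whole wormhole

We now drop spherical symmetry and allow rotation. Let the spacetime be $\mathbb R\times M$, with Killing field $\xi=\partial_t$ transverse to the spacelike slice $M$ and lapse $N>0$. The slice has no boundary and consists of a compact set and finitely many asymptotically flat ends. In asymptotically Cartesian frames we require the curvature to be $O(r^{-2-\sigma})$ for some $\sigma>0$, and $N$ and $\nabla\xi$ to be bounded. The topology is arbitrary and ergoregions are allowed. Put $d\mu=\sqrt{-g}\,d^3x$.

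The Gauss–Bonnet invariant $E=K-4R_{ab}R^{ab}+R^2$ and the relation (A1) give
$$2W-K=E-\tfrac13R^2. \tag{18}$$
The integral of $E$ vanishes, as is known for stars [15]. For black holes it reduces to a horizon term [16]. We recall the argument, which is a Komar-type identity [14].

The tensor
$$\Pi^{abcd}=R^{abcd}-2g^{a[c}R^{d]b}+2g^{b[c}R^{d]a}+Rg^{a[c}g^{d]b}$$
is divergence-free by the Bianchi identity. In four dimensions it obeys the Lanczos identity $\Pi^{abcd}R_{ebcd}=\frac14E\,\delta^a_e$ [18]. A Killing field satisfies $\nabla_b\nabla_c\xi_d=R_{ebcd}\,\xi^e$, and hence
$$E\,\xi^a=4\nabla_b\left(\Pi^{abcd}\nabla_c\xi_d\right).$$
The bracket is antisymmetric in $a$ and $b$, so the $t$ component expresses $\sqrt{-g}\,E$ as a spatial divergence. The flux through a large sphere in each end is $O(r^{-\sigma})$, and there is no other boundary. Therefore $\int_ME\,d\mu=0$.

Assume that the prescription (1) is well defined, meaning that $W=P^2K$ with $K\ge0$, and that $K\not\equiv0$. By (3), this holds for every non-flat static metric. Integrating (18), *every such stationary wormhole satisfies*
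$$\frac{\int_MP^2K\,d\mu}{\int_MK\,d\mu}=\frac12-\frac{\int_MR^2\,d\mu}{6\int_MK\,d\mu}\le\frac12, \tag{19}$$
*with equality if and only if $R\equiv0$.* In particular, $P$ cannot exceed $1/\sqrt2$ throughout the curved region. For the Schwarzschild exterior, where $N$ vanishes on the horizon, the same mean equals $1$.

The bound is attained with any number of ends. Take $N=1$ and let $h$ be a scalar-flat Brill–Lindquist metric [19]. Then $X=0$ and $\operatorname{tr}Y=0$, so (3) gives $W=K/2$ everywhere.

In spherical symmetry the pointwise extremal case is rigid, and no asymptotic condition is needed. Consider
$$ds^2=-N(\ell)^2dt^2+d\ell^2+r(\ell)^2d\Omega^2,\qquad \ell\in\mathbb R,$$
with $N>0$ and with $r$ attaining its minimum $r_0>0$ at $\ell=0$. Suppose that $P\ge1/\sqrt2$ everywhere. By (4),
$$|L|\ge\sqrt{\tfrac32\,(x_1^2+2x_2^2+y_1^2+2y_2^2)}>0. \tag{20}$$
At the throat $x_2=0$ and $y_1-y_2>0$. If $L$ were negative there, we would have $|L|<|x_1|$, contrary to (20). So $L>0$ at the throat and, by continuity, everywhere. Then
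$$L\ge\sqrt{\tfrac32\,(y_1^2+2y_2^2)}\ge y_1-y_2, \tag{21}$$
which says that $x_1\ge x_2$. By (A2), this is
$$\frac{d}{d\ell}\left(\frac1r\frac{dN}{d\ell}\right)\le0.$$

If $r^{-1}dN/d\ell=-\varepsilon<0$ at some point, then $dN/d\ell\le-\varepsilon r_0$ for all larger $\ell$, and $N$ reaches zero. A positive value makes $N$ vanish in the opposite direction. Hence $N$ is constant and $x_1=x_2=0$.

Both inequalities in (21) are now equalities, which forces $y_1+2y_2=0$. This is the equation $2r\,d^2r/d\ell^2=1-(dr/d\ell)^2$, and its solution is fixed by the data at the throat. Thus, up to a rescaling of $t$, *the only complete static spherical wormhole with $P\ge1/\sqrt2$ everywhere is*
$$ds^2=-dt^2+\frac{dr^2}{1-r_0/r}+r^2d\Omega^2. \tag{22}$$
This metric, which is familiar from other contexts [20], has $P\equiv1/\sqrt2$.

### D. Entropy of the exotic matter and galactic halo wormholes

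When $\Phi$ is constant, Eqs. (4) and (A3) give on every sphere
$$P^2=\frac12-\frac{\epsilon^2}{3\,(3-2\epsilon+\epsilon^2)},\qquad \epsilon=\frac{rb'}{b}. \tag{23}$$
The exotic matter wormhole has $b=\sqrt{r_0r}$ near its throat. So $\epsilon=1/2$ and $P_1^2=25/54$, as found in [11, 13]. The Ellis wormhole has $\epsilon=-1$ and $P^2=4/9$, as found in [12].

The halo wormhole of [1, 13] has
$$e^{2\Phi}=\left(\frac r{r_s}\right)^{2v^2},\qquad b'=\frac{\bar r\,r}{(r_s+r)^2},$$
with $v=10^{-3}$, $r_s=6.44\times10^{20}\,$m and $\bar r\simeq r_0=3.7466\times10^{15}\,$m. Its throat is attractive, with $\phi=v^2=10^{-6}$ and $\beta\simeq3.4\times10^{-11}$. Expanding (11),
$$P_2(r_0)=\frac1{\sqrt2}\left[1-\frac\phi3+O(\phi^2+\beta^2)\right]. \tag{24}$$
It saturates (9) to better than one part in $10^6$, and near the throat it is a small perturbation of the extremal metric (22). Equation (24) holds for any halo profile with small $\beta$ and $\phi$.

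For equal throat radii, the two entropies are in the ratio
$$\frac{S_2}{S_1}=\frac{3\sqrt3}{5}\left[1-\frac\phi3+O(\phi^2+\beta^2)\right]\approx1.039. \tag{25}$$
They are therefore different. They look alike in [13] because (23) has a maximum at $\epsilon=0$, so that even $\epsilon=1/2$ lowers $P$ by less than four percent.

Finally, the density in (1) is $s=k_s|\partial_nP+HP|$. Wherever $K>0$, Eq. (3) shows that $P$ is the norm of a smooth tensor, and so it is locally Lipschitz. The density is therefore bounded near every static spherical throat, where $K\ge4/r_0^4$. For (10) with $b$ and $\Phi$ smooth at $r_0$,
$$s=k_s\sqrt{1-\frac br}\;\frac{|(r^2P)'|}{r^2}\longrightarrow0\qquad(r\to r_0),$$
in agreement with [11, 12]. The divergence reported in [13] comes from using $P\partial_r$ in place of $Pn$. That vector has length $P/\sqrt{1-b/r}$, and its flux is not the entropy (1).

## IV. Concluding remarks

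We have replaced the comparison of individual wormholes by optimal bounds for whole classes of them. A static spherical throat falls short of the entropy of a Schwarzschild black hole of equal area by at least $8.7\%$, and by at least $29.2\%$ if it is attractive. Proportionality to the area therefore does not make the two objects entropically alike.

An evolving spherical throat without energy flux can close this gap only for the limited time (17). Over the whole spacetime the relevant constant is $1/\sqrt2$, for any shape and topology. Among static spherical wormholes this constant singles out the metric (22), which is also the leading approximation to the halo wormhole.

These statements concern the prescription (1) and do not establish its thermodynamic meaning. The comparison is with Schwarzschild, since a black hole in a non-vacuum background can itself have $P<1$ [8]. For rotating wormholes we have proved only the integral bound (19). A local bound at a rotating throat would have to deal with the indefinite sign of $K$, and we leave that question open.

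## Appendix A: The invariants $(W,K)$ in terms of sectional curvatures

Suppose that $R_{0ijk}=0$ in an orthonormal frame. Put $X_{ij}=-R_{0i0j}$ and $Y_{ij}=\frac14\epsilon_{ikl}\epsilon_{jmn}R_{klmn}$. For a static metric these are the tensors (2). Counting components gives $K=4(|X|^2+|Y|^2)$, and contracting gives
$$R_{00}=-\operatorname{tr}X,\qquad R_{0i}=0,\qquad R_{ij}=X_{ij}-Y_{ij}+(\operatorname{tr}Y)\,\delta_{ij}.$$
With $\theta=\operatorname{tr}(X+Y)$, it follows that $R=2\theta$ and $R_{ab}R^{ab}=|X-Y|^2+\theta^2$. The general relation
$$W=K-2R_{ab}R^{ab}+\tfrac13R^2 \tag{A1}$$
then yields
$$W=K-2|X-Y|^2-\tfrac23\theta^2=2|X+Y|^2-\tfrac23\theta^2,$$
which is (3). It also shows that $P=1$ exactly when $X=Y$ is trace-free and nonzero.

For the warped product $g_2+r^2d\Omega^2$, in the frame $(u,n)$, the components $R_{0ijk}$ are proportional to $\nabla^2r(u,n)$. When this vanishes, $x_1$ is the Gauss curvature of $g_2$, and
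$$x_2=\frac{\nabla^2r(u,u)}r,\qquad y_1=\frac{1-g_2(\nabla r,\nabla r)}{r^2},\qquad y_2=-\frac{\nabla^2r(n,n)}r.$$
On the throat of Section III B we have $\nabla r=-\dot r\,u$ and $\nabla^2r(u,u)=\ddot r-\alpha\,n(r)=\ddot r$. These give the values of $y_1$ and $x_2$ used there.

For a static metric in the proper distance $\ell$,
$$x_1=-\frac{N_{\ell\ell}}N,\qquad x_2=-\frac{N_\ell r_\ell}{Nr},\qquad y_1=\frac{1-r_\ell^2}{r^2},\qquad y_2=-\frac{r_{\ell\ell}}r. \tag{A2}$$
In the coordinates (10), these become
$$y_1=\frac b{r^3},\qquad y_2=\frac{rb'-b}{2r^3},\qquad x_2=-\Big(1-\frac br\Big)\frac{\Phi'}r,\qquad x_1=ry_2\Phi'-\Big(1-\frac br\Big)(\Phi''+\Phi'^2). \tag{A3}$$

## Appendix B: Throats that are not equipotential

Let a static throat satisfy only condition 1 of Section III A, with $\partial_nH>0$ somewhere. Then $S<S_{BH}$, by an argument of the kind used by Galloway for minimal surfaces in static spacetimes [21]. If $S=S_{BH}$, Appendix A gives $X=Y$ on $\Sigma$. The tangential trace of this equation is
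$$\Delta_\Sigma N=-N\,\mathrm{Ric}_h(n,n)=N\left(\partial_nH+|B|^2\right).$$
The left side integrates to zero and the right side to a positive number, which is a contradiction.

There is, however, no uniform gap. Let $\gamma$ be the metric of the unit sphere, and let $f\ge0$ be a smooth nonzero function supported in a cap of area $4\pi\delta$. The solution of $(1-\Delta_\gamma)\nu=f$ is positive by the maximum principle. Let $Z$ be the part of $-\nu^{-1}D_\gamma^2\nu$ that is trace-free with respect to $\gamma$.

Let $r(\ell)=1+\ell^2/4+O(\ell^4)$ be the areal radius of (22) with $r_0=1$. Let $\chi(\ell)$ be an even, compactly supported cutoff equal to $1$ near $\ell=0$. Define
$$N=\nu^{\chi}e^{-\chi\ell^2/2},\qquad h=d\ell^2+r^2\,\gamma\!\left(e^{\chi\ell^2Z}\,\cdot\,,\,\cdot\right).$$
This wormhole coincides with (22) outside a compact set. Since $Z$ is trace-free, the level surfaces of $\ell$ have area element $r^2dA_\gamma$. The surface $\ell=0$ is therefore a round throat with $B=0$ and $\partial_nH=1$.

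Near the throat, $h=d\ell^2+\gamma+\ell^2(\frac12\gamma+Z)+O(\ell^4)$. On the throat this gives $R_h=0$ and
$$Y=n\otimes n-\tfrac12\gamma+Z,\qquad X=n\otimes n-\frac{\Delta_\gamma\nu}{2\nu}\,\gamma+Z.$$
Outside the cap $\Delta_\gamma\nu=\nu$, so $X=Y$ is trace-free and nonzero, and $P=1$ there. Hence $S\ge(1-\delta)S_{BH}$, with $\delta$ arbitrarily small.
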